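# Typical Lipschitz images of rectifiable sets: the sharp constant, and a Nash theorem for RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate and Takáč proved that a typical 1-Lipschitz map $\mathbb R^k\to\mathbb R^m$ preserves the measure of a given $n$-rectifiable set when $m>n$. We determine the optimal lower bound for the measure of a typical image in every complete metric space. We also prove that the typical push-forward is absolutely continuous, which answers their question. Measure preservation holds in every $\mathrm{RCD}(K,\infty)$ space. On an $\mathrm{RCD}(K,N)$ space, a typical 1-Lipschitz map to $\mathbb R^m$ with $m>2N$ is injective and preserves the length of every curve and the measure of every rectifiable set.

## 1. Introduction

Let $X$ be a complete metric space and $E\subset X$ an $n$-rectifiable set. Let $\mathrm{Lip}_1(X,\mathbb R^m)$ be the space of bounded 1-Lipschitz maps with the supremum distance. A property is *typical* if it holds on a residual set. The target $\mathbb R^m$ is Euclidean throughout.

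### Previous results

For $m\ge n$, Bate [B] proved that a typical $f$ has $\mathcal H^n(f(E))>0$ if $\mathcal H^n(E)>0$. Bate and Takáč [BT] studied uniform lower bounds and proved the following.

1. If $X=\mathbb R^k$, a typical $f$ has Jacobian $J_Ef=1$ a.e. If $m>n$, it satisfies $\mathcal H^n(f(E))=\mathcal H^n(E)$ (their Theorem 1.1).
2. Under a sufficient condition on the tangent norms, a lower bound holds after deleting a set of measure $\varepsilon$ from $E$ and replacing $X$ by what remains of $E$ (Theorems 1.3 and 1.4). This is the form of their result for RCD spaces. For general $X$ with nothing deleted, they treat $n=m=1$.
3. There is no positive lower bound for a cube in a normed space that is not strictly convex (Theorem 1.2).

Their Theorems 1.2 and 1.3 also allow non-Euclidean targets, which we do not consider. They leave open whether a typical $f$ satisfies $f_\#(\mathcal H^n|_E)\ll\mathcal H^n$.

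Length-preserving maps and embeddings into Euclidean space are known for Riemannian manifolds [N, G], sub-Riemannian manifolds [P, LD], and inverse limits of polyhedra [P, M]. Typicality results in the Riemannian case are in [KSS]. For $\mathrm{RCD}(K,N)$ spaces, [AHPT] constructs approximately isometric embeddings into $L^2$ and records that isometric embeddability into Euclidean space is unknown. Oleinik [O] recently obtained possibly discontinuous maps that almost preserve length along almost every curve.

### New results

At a.e. $x\in E$, the tangent space is $\mathbb R^n$ with a norm $\|\cdot\|_x$. A Lipschitz map $u$ induces on it the quadratic form $g_u(x)(v)=|du(x)v|^2$. For a form $q\ge0$ put
$$J_x(q)=\frac{\mathcal L^n\{\|\cdot\|_x\le1\}}{\mathcal L^n\{q\le 1\}},\qquad\text{so that}\quad J_Eu(x)=J_x(g_u(x)).$$

Let $(\mathcal Q_x)$ be the smallest field of closed sets, up to null sets, such that $g_u(x)\in\mathcal Q_x$ a.e. for every $k$ and every 1-Lipschitz $u:X\to\mathbb R^k$. It is constructed in §2. Let $\mathcal M_x$ be the set of maximal elements of $\mathcal Q_x$ in the usual order on forms, and put
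$$\lambda(x)=\inf_{q\in\mathcal M_x}J_x(q),\qquad \Delta(X,E)=\int_E\lambda\,d\mathcal H^n .$$

**Theorem A.** *Let $X$ be any complete metric space, $E\subset X$ be $n$-rectifiable, and $m\ge n$.*

1. *For a typical $f\in\mathrm{Lip}_1(X,\mathbb R^m)$ and a.e. $x\in E$, the form $g_f(x)$ lies in $\mathcal M_x$ and is positive definite. In particular $J_Ef\ge\lambda$ a.e. and $f_\#(\mathcal H^n|_E)\ll\mathcal H^n$.*
2. *If $m>n$, a typical $f$ is injective on a subset of $E$ of full measure. Hence $\mathcal H^n(f(E))=\int_EJ_Ef\,d\mathcal H^n\ge\Delta(X,E)$.*
3. *If $\mathcal H^n(E)<\infty$, this bound is optimal: for each $c>\Delta(X,E)$, the set $\{f:\int_EJ_Ef\,d\mathcal H^n<c\}$ has nonempty interior. If $\mathcal H^n(E)=\infty$, the integral is typically infinite.*

**Theorem B.** *Let $m\ge n$, and suppose one of the following holds:*

- *(a) $n=1$;*
- *(b) $X$ is a closed subset of an $\mathrm{RCD}(K,\infty)$ space;*
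- *(c) some 1-Lipschitz map $u$ from $X$ to a Hilbert space has $J_Eu=1$ a.e.*

*Then a typical $f\in\mathrm{Lip}_1(X,\mathbb R^m)$ has $J_Ef=1$ a.e. If $m>n$, it satisfies $\mathcal H^n(f(A))=\mathcal H^n(A)$ for all measurable $A\subset E$.*

Nothing is deleted here, and in (b) the set $E$ may lie in the singular set. In finite dimension one map works for all $E$ at once.

**Theorem C.** *Let $X$ be an $\mathrm{RCD}(K,N)$ space with $1\le N<\infty$, and let $m>2N$. A typical $f\in\mathrm{Lip}_1(X,\mathbb R^m)$ is injective, preserves the length of every curve, and satisfies*
$$\mathcal H^n(f(E))=\mathcal H^n(E)\quad\text{for every $n$ and every $n$-rectifiable }E\subset X .$$
*In particular, every compact $\mathrm{RCD}(K,N)$ space has a length-preserving topological embedding into $\mathbb R^{\lfloor 2N\rfloor+1}$.*

For integer $N$, the bound $m>2N$ is sharp for typical injectivity, because transverse double points of maps on $[0,1]^N$ are stable.

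For a finite-dimensional normed space $V$, let $\mathcal Q(V)$ be the set of forms $q$ with $0\le q\le\|\cdot\|^2$. Let $\lambda(V)$ be the infimum of $J$ over its maximal elements. A norm has the *extension property* if every linear contraction from a subspace to a Euclidean space extends to a linear contraction on the whole space.

**Theorem D.**

1. *If $E\subset X\subset V$ and $\dim V=n$, then $\lambda(x)=\lambda(V)$ a.e. For any $E$ of finite measure and any $\varepsilon>0$, there is a compact $\tilde E\subset E$ with $\mathcal H^n(E\setminus\tilde E)<\varepsilon$ such that, for the ambient space $\tilde E$, we have $\lambda(x)=\lambda(\mathbb R^n,\|\cdot\|_x)$ a.e.*
2. *We have $\lambda(V)>0$ if and only if $\|\cdot\|^2=q_0+\|\cdot\|_0^2$, with $q_0$ a positive definite form and $\|\cdot\|_0$ a norm with the extension property. In dimension two, this means that $\|\cdot\|^2-c|\cdot|^2$ is convex for some $c>0$. In each dimension $n\geq3$, there are smooth norms arbitrarily $C^\infty$-close to the Euclidean norm with $\lambda(V)=0$.*
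3. *For $n\ge2$ and $\varepsilon>0$, there is a compact space $X$, which is a countable union of isometric copies of Euclidean $n$-cubes, with $1\le\mathcal H^n(X)<\infty$ and $\Delta(X,X)<\varepsilon$.*

Part 1 gives the optimal constant in [BT, Theorem 1.3] for Euclidean targets. Part 3 shows that the deletion in that theorem is unavoidable in general.

**Sources of ideas.** Zigzag perturbations appear in [G, BT]. The use of continuity points of the derivative is standard in the Baire category method; see [KSS]. Heat kernel embeddings go back to [BBG]. We use the square root of the kernel, and Lemma 5.1 is a form of the Cramér–Rao inequality. Lemma 6.1 is inspired by the Li–Tam bound for harmonic functions of linear growth [LT]. The semicontinuity argument in §6 follows ideas of [P], and the averaging in Lemma 7.1 is due to Lindenstrauss [L].

## 2. Preliminaries

We use the theory of rectifiable sets from [K, AK]. There are disjoint compact sets $E_i\subset E$ whose union $E_0$ has full measure, and biLipschitz charts $\psi_i:F_i\to E_i$ with $F_i\subset\mathbb R^n$. We rescale so that each $\psi_i$ is 1-Lipschitz. For a.e. $x=\psi_i(a)$,
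$$d(\psi_i(a'),x)=\|a'-a\|_x+o(|a'-a|).$$

For a Lipschitz map $u$ into a Hilbert space, $du(x)=D(u\circ\psi_i)(a)$ exists a.e. If $u$ is 1-Lipschitz, then $g_u(x)\le\|\cdot\|_x^2\le|\cdot|^2$. For $0\le q\le\|\cdot\|_x^2$ we have $J_x(q)\le1$, with equality exactly when $q=\|\cdot\|_x^2$. The area formula reads
$$\int_AJ_Ef\,d\mathcal H^n=\int\#(A\cap f^{-1}(y))\,d\mathcal H^n(y).$$

Let $(y_j)$ be dense in $E_0$ and put $b_j=(1-d(\cdot,y_j))_+$. The map $(b_j)_j:E_0\to\ell^\infty$ preserves distances less than 1. The metric differential is the norm of the weak\* differential [AK, Theorem 3.5], so a.e.
$$\|v\|_x=\sup_j|db_j(x)v|\quad\text{for all }v.\tag{1}$$

Fix a finite measure $\nu=\sum c_i(\psi_i)_\#(\mathcal L^n|_{F_i})$ with all $c_i>0$. It has the same null sets as $\mathcal H^n|_E$. We identify forms with symmetric matrices. The norm $\|\cdot\|_2$ and weak convergence refer to $L^2(\nu)$ with the Hilbert–Schmidt norm.

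Suppose $f_j\to f$ pointwise in $\mathbb R^m$ with bounded Lipschitz constants. Then $df_j\rightharpoonup df$: extend $f_j\circ\psi_i$ to $\mathbb R^n$ with bounded Lipschitz constants and pass to locally uniform limits. If also $g_{f_j}\rightharpoonup p$, expanding the square gives $g_{f_j-f}\rightharpoonup p-g_f$. Thus
$$g_f\le p,\qquad \|df_j-df\|_2^2\to\int\operatorname{tr}(p-g_f)\,d\nu.\tag{2}$$

Choose 1-Lipschitz maps $u_j:X\to\mathbb R^{k_j}$ whose forms are $L^2$-dense among the forms of all such maps. Using Borel representatives, define
$$\mathcal Q_x=\overline{\{g_{u_j}(x):j\in\mathbb N\}}.$$
Since $L^2$-convergent sequences have a.e. convergent subsequences, this is the field described in §1.

A *section* is a measurable $q$ with $q(x)\in\mathcal Q_x$ a.e. It is *maximal* if $q(x)\in\mathcal M_x$ a.e. The form of a Hilbert-valued 1-Lipschitz map is also a section, by approximation with finite-rank projections.

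**Lemma 2.1.** *The set $\mathcal S$ of sections is convex and weakly compact. It contains a section $\omega$ with $\omega(x)\ge n^{-2}\|\cdot\|_x^2$. Every section lies below a maximal section. The function $\lambda$ is measurable, and for each $\varepsilon>0$ some maximal section $q$ has $J_x(q(x))\le\lambda(x)+\varepsilon$ a.e.*

*Proof.* The 1-Lipschitz map $(u_i,u_j)/\sqrt2$ has form $(g_{u_i}+g_{u_j})/2$. So a.e. $\mathcal Q_x$ is compact and convex. Hence $\mathcal S$ is bounded, closed and convex in $L^2$, and therefore weakly compact.

Let $\Xi$ be the closure of $\{db_j(x)\}$, which spans the dual space by (1). Choose $\xi_1,\dots,\xi_n\in\Xi$ with the largest absolute determinant. By Cramer's rule, each element of $\Xi$ is a combination of these with coefficients in $[-1,1]$. Hence $\|\cdot\|_x^2\le n\sum\xi_i^2$, while $\frac1n\sum\xi_i^2\in\mathcal Q_x$.

The graph of $x\mapsto\mathcal Q_x$ is Borel. So is the graph of $x\mapsto\mathcal M_x$, because $q\in\mathcal Q_x$ is non-maximal exactly when
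$$\exists k\ \forall l\ \exists j:\qquad g_{u_j}(x)\ge q-I/l,\quad \operatorname{tr}g_{u_j}(x)\ge\operatorname{tr}q+1/k.$$
Every element of $\mathcal Q_x$ lies below a maximal one, found by maximising the trace. The measurable projection and selection theorems give the remaining assertions. ∎

## 3. Gluing and inflation

The obstacle in [BT] is the lack of an extension theorem that preserves Lipschitz constants. We avoid extension by gluing globally defined maps with a logarithmic cutoff.

**Lemma 3.1.** *Let $0<\delta<R$, and let $C_1,\dots,C_l\subset X$ be nonempty sets at mutual distance at least $2R$. Let $f,v_1,\dots,v_l:X\to\mathbb R^m$ be 1-Lipschitz, with $|v_i-f|\le\delta$ on $C_i$. Then there is $h:X\to\mathbb R^m$ with*
$$h=v_i\text{ on }C_i,\qquad\|h-f\|_\infty\le3R,\qquad\operatorname{Lip}h\le1+\frac6{\log(R/\delta)}.$$

*Proof.* Put $L=\log(R/\delta)$, $w_i=v_i-f$, and
$$\rho_i=\min\{R,\max\{\delta,d(\cdot,C_i)\}\},\qquad\chi_i=\frac{\log(R/\rho_i)}L,\qquad h=f+\sum_i\chi_iw_i.$$
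The sets $\{\chi_i>0\}$ are disjoint. On the $i$-th one, $|w_i|\le\delta+2d(\cdot,C_i)\le3\rho_i$. This gives the first two claims.

If $\chi_i(x)\ge\chi_i(y)$, then
$$(\chi_i(x)-\chi_i(y))|w_i(x)|\le\frac{3\rho_i(x)}L\log\frac{\rho_i(y)}{\rho_i(x)}\le\frac3Ld(x,y).\tag{3}$$
Suppose in addition that all other cutoffs vanish at $x$ and $y$. Then
$$h(x)-h(y)=(1-\chi_i(y))(f(x)-f(y))+\chi_i(y)(v_i(x)-v_i(y))+(\chi_i(x)-\chi_i(y))w_i(x),$$
which has norm at most $(1+3/L)d(x,y)$.

In the remaining case, $\chi_i(x)>0$ and $\chi_j(y)>0$ with $i\ne j$. Then $\chi_i(y)=\chi_j(x)=0$, and (3) bounds both $|\chi_i(x)w_i(x)|$ and $|\chi_j(y)w_j(y)|$ by $3d(x,y)/L$. ∎

**Proposition 3.2.** *Let $m\ge n$, $f\in\mathrm{Lip}_1(X,\mathbb R^m)$ and $q\in\mathcal S$, with $g_f\le q$. Then there are $h_j\to f$ in $\mathrm{Lip}_1(X,\mathbb R^m)$ with $\|g_{h_j}-q\|_2\to0$.*

*Proof.* It suffices to treat the pairs $(\sqrt{1-t}\,f,\ (1-t)q+t\omega)$ and let $t\downarrow0$. So we may assume that $q-g_f$ is positive definite a.e.

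Fix $\varepsilon>0$. For a.e. $x$, some $u=u_j$ satisfies
$$g_u(x)-g_f(x)\text{ is positive definite},\qquad|g_u(x)-q(x)|<\varepsilon.$$
Choose finitely many disjoint compact sets $S$, covering all but $\nu$-measure $\varepsilon$, such that each lies in one chart $\psi$ and one map $u$ works throughout it. By the theorems of Lusin and Egorov, we may assume that $df$ and $du$ are continuous on $S$. We may likewise assume that the first-order expansions of $f\circ\psi$ and $u\circ\psi$ hold uniformly on $\psi^{-1}(S)$.

Take the grid of cubes of side $r<1$ in $\mathbb R^n$, and shrink each cube about its centre by the factor $1-\sigma$. A *cell* is a nonempty set $\psi(\psi^{-1}(S)\cap Q)$, with $Q$ a shrunken cube. Fix $\sigma>0$ so small that, for every $r<1$, the cells cover all but $\nu$-measure $2\varepsilon$. Distinct cells are at distance at least $2cr$, with $c>0$ independent of $r$.

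In each cell $C$ choose a point $x_C$, and put $A=df(x_C)$ and $B=du(x_C)$. Then $B$ is injective and $Bv\mapsto Av$ is a contraction. Since $m\ge n$, the singular value decomposition gives
$$Av=\sum_{i=1}^ns_i\langle Bv,a_i\rangle e_i,\qquad0\le s_i\le1,$$
where $(a_i)$ is an orthonormal basis of the range of $B$ and $(e_i)$ is orthonormal in $\mathbb R^m$.

Choose piecewise linear $z_i:\mathbb R\to\mathbb R$ with slopes $\pm1$ and $|z_i(t)-s_it|\le r^2$. Define, on all of $X$,
$$v_C=f(x_C)+\sum_{i=1}^nz_i\big(\langle u-u(x_C),a_i\rangle\big)e_i .$$
This map is 1-Lipschitz. The first-order expansions give $|v_C-f|=o(r)$ on $C$ as $r\to0$, uniformly in $C$.

For a Lipschitz function $\phi$ we have $d(z_i\circ\phi)=\pm d\phi$ a.e., since on the preimages of the corners both sides vanish a.e. Hence, a.e. on $C$ and uniformly in $C$,
$$g_{v_C}=\sum_i\langle du(\cdot),a_i\rangle^2=g_u+o(1).$$

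Apply Lemma 3.1 with $R=cr$ and $\delta=o(r)$, and divide the resulting map by its Lipschitz bound $1+o(1)$. We obtain $h\in\mathrm{Lip}_1(X,\mathbb R^m)$ with $\|h-f\|_\infty=o(1)$ and $|g_h-q|\le\varepsilon+o(1)$ a.e. on the cells. All forms involved are uniformly bounded. Let $r\to0$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Let $q\ge g_f$ be a maximal section and let $\varepsilon>0$. Every neighbourhood of $f$ contains a nonempty open set of maps $h$ with $\|g_h-q\|_2<\varepsilon$.*

*Proof.* For $p\in\mathcal S$ put
$$\Omega(p)=\max\Big\{\int\operatorname{tr}(p'-p)\,d\nu:\ p'\in\mathcal S,\ p'\ge p\Big\}.$$
If $p_j\to q$ in $L^2$, then $\Omega(p_j)\to0$. Indeed, any weak cluster point of the maximisers is a section above $q$, and so equals $q$.

We have $|g_h-g_{h'}|\le2|dh-dh'|$ for 1-Lipschitz $h,h'$. By (2) and the weak compactness of $\mathcal S$,
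$$\limsup_{h\to h'}\|g_h-g_{h'}\|_2\le2\sqrt{\Omega(g_{h'})}.$$
Now take $h'=h_j$ from Proposition 3.2, with $j$ large. ∎

**Maximality.** The function $f\mapsto\|df\|_2^2=\int\operatorname{tr}g_f\,d\nu$ is lower semicontinuous. It is therefore continuous at a residual set of points. Let $f$ be such a point, and choose a maximal section $q\ge g_f$. Proposition 3.2 gives $\int\operatorname{tr}q\,d\nu=\int\operatorname{tr}g_f\,d\nu$. So $g_f=q$ a.e.

**Nondegeneracy.** Given any $f$ and $0<t<1$, choose a maximal section
$$q\ge(1-t)g_f+t\omega.\tag{4}$$
It is positive definite a.e. Hence, for each $k$, every section $p$ sufficiently $L^2$-close to $q$ has $\nu\{\det p=0\}<1/k$. Apply Proposition 4.1 to $\sqrt{1-t}\,f$ and let $t\to0$. It follows that
$$\{h:\nu\{\det g_h=0\}<1/k\}$$
has dense interior. Intersecting over $k$ gives $J_Eh>0$ a.e. for typical $h$. By the area formula, preimages of $\mathcal H^n$-null sets are then null in $E$. This proves part 1.

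**Injectivity.** Let $m>n$, and let $A,B\subset E_0$ be disjoint compact sets. Put
$$\Theta(f)=\nu\{x\in A:f(x)\in f(B)\}.$$
If $\|h-f\|_\infty\le\delta$, then $\Theta(h)\le\nu\{x\in A:\operatorname{dist}(f(x),f(B))\le2\delta\}$. So $\Theta$ is upper semicontinuous, and $\{\Theta=0\}$ is a $G_\delta$ set.

Maps with $\operatorname{Lip}f<1$ are dense. Fix such an $f$, and a bounded Lipschitz function $\chi$ equal to 1 on $A$ and 0 on $B$. For small $z\in\mathbb R^m$, the map $f+\chi z$ is 1-Lipschitz. By Fubini's theorem,
$$\int\Theta(f+\chi z)\,dz=\nu(A)\,\mathcal L^m(f(B))=0.$$
Hence $\{\Theta=0\}$ is dense. Countably many pairs $(A,B)$ separate all pairs of distinct points of $E_0$. Together with the area formula, this proves part 2.

**Sharpness.** Let $\mathcal H^n(E)<\infty$ and $c>\Delta(X,E)$. By Lemma 2.1, some maximal section has $\int_EJ_x(q)\,d\mathcal H^n<c$. By dominated convergence, this inequality persists in an $L^2$-neighbourhood of $q$ in $\mathcal S$. Apply Proposition 4.1 with $f=0$.

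If $\mathcal H^n(E)=\infty$, the section in (4) has $J_x(q)\ge t^{n/2}n^{-n}$, so its integral is infinite. By Fatou's lemma and Proposition 4.1, the set $\{h:\int_EJ_Eh\,d\mathcal H^n>k\}$ has dense interior for every $k$. ∎

## 5. The heat kernel and Theorem B

Let $(X,d,\mathfrak m)$ be an $\mathrm{RCD}(K,\infty)$ space, where as usual $\mathfrak m$ has full support. Write $\mu_{t,x}=p_{t,x}\mathfrak m$ for the heat kernel probability measures, and put
$$P_tb(x)=\int b\,d\mu_{t,x},\qquad c_t=2\int_0^te^{2Ks}\,ds.$$
We use three known facts.

**(H1)** [AGS1, AGS2] We have $W_2(\mu_{t,x},\mu_{t,y})\le e^{-Kt}d(x,y)$, and $\mu_{t,x}\to\delta_x$ in $W_2$ as $t\to0$. In particular $\operatorname{Lip}P_tb\le e^{-Kt}\operatorname{Lip}b$.

**(H2)** (Local Poincaré inequality [AGS2].) For Lipschitz $b$ with bounded support,
$$P_t(b^2)-(P_tb)^2\le e^{-2Kt}c_t\,P_t(|\nabla b|^2)\quad\mathfrak m\text{-a.e.}$$
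By continuity and cutting off, $\operatorname{Var}_{\mu_{t,x}}(b)\le e^{-2Kt}c_t$ for every $x$ and every bounded 1-Lipschitz $b$.

**(H3)** (Luise–Savaré [LS].) We have
$$\|\sqrt{p_{t,x}}-\sqrt{p_{t,y}}\|_{L^2(\mathfrak m)}\le \frac{d(x,y)}{2\sqrt{c_t}}.$$

By (H3), the map
$$\Phi_t:X\to L^2(\mathfrak m),\qquad\Phi_t(x)=2\sqrt{c_t\,p_{t,x}}$$
is 1-Lipschitz. The constants in (H2) and (H3) match, so every 1-Lipschitz map approximately factors through $\Phi_t$ with almost no loss.

**Lemma 5.1.** *For $f\in\mathrm{Lip}_1(X,\mathbb R^m)$, define a smooth map on $L^2(\mathfrak m)\setminus\{0\}$ by*
$$\hat f(\phi)=\|\phi\|^{-2}\int f\phi^2\,d\mathfrak m.$$
*Then $\hat f\circ\Phi_t=P_tf$, and $\|D\hat f(\Phi_t(x))\|_{\rm op}\le e^{-Kt}$ for all $x$.*

*Proof.* The first claim is immediate. For the second,
$$D\hat f(\phi)\xi=2\|\phi\|^{-2}\int(f-\hat f(\phi))\phi\xi\,d\mathfrak m.$$
Let $\phi=\Phi_t(x)$, so that $\|\phi\|=2\sqrt{c_t}$. For a unit vector $e$, the Cauchy–Schwarz inequality and (H2) give
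$$|e\cdot D\hat f(\phi)\xi|\le2\|\phi\|^{-1}\operatorname{Var}_{\mu_{t,x}}(e\cdot f)^{1/2}\|\xi\|\le e^{-Kt}\|\xi\|.\qquad∎$$

**Proof of Theorem B.** It suffices to show that $\|\cdot\|_x^2\in\mathcal Q_x$ a.e. It is then the only maximal element, and Theorem A applies. In case (a), the section $\omega$ of Lemma 2.1 equals $\|\cdot\|_x^2$. In case (c), the section $g_u$ does.

In case (b), construct $\Phi_t$ and $P_tb_j$ on the ambient RCD space and restrict them to $X$. Lemma 5.1 and the chain rule give
$$g_{P_tb_j}\le e^{-2Kt}g_{\Phi_t}\quad\text{a.e. on }E.$$
Along a sequence $t\to0$, the sections $g_{\Phi_t}$ converge weakly to a section $q$. Since $P_tb_j\to b_j$ at every point, (2) gives $g_{b_j}\le q$ for every $j$. By (1), $q\ge\|\cdot\|_x^2$. The reverse inequality holds for every section. ∎

## 6. Proof of Theorem C

Now let $X$ be $\mathrm{RCD}(K,N)$. It is proper and geodesic. By the Bishop–Gromov inequality, for $r\le R\le R_0$ a ball of radius $R$ can be covered by $C(R_0)(R/r)^N$ balls of radius $r$. We use three further known results.

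**(H4)** Uniformly in $x$, as $t\to0$,
$$\int d(x,\cdot)^2\,d\mu_{t,x}\le(2N+o(1))t.$$
This is the $W_2$ expansion bound of [EKS], applied to $\delta_x$ at times $t$ and $0$. It follows that $\int d(x,\cdot)^4\,d\mu_{t,x}=O(t^2)$ uniformly in $x$. To see this, apply (H2) to $b=\phi^2$ with $\phi=\min\{d(x,\cdot),(L-d(x,\cdot))_+\}$. Use $|\nabla b|^2\le4\phi^2$ and continuity, and let $L\to\infty$.

**(Covering.)** Nagata dimension is at most Assouad dimension [LR]. So for each closed ball $Y\subset X$ there is $c$ with the following property. For every $s>0$, the ball $Y$ has a finite cover by subsets of diameter at most $cs$, such that each point of $X$ is at distance at most $s$ from at most $\lfloor N\rfloor+1$ of them.

**(Krat–Akopyan theorem**; see [P, Theorem 1.3]**.)** Let $Z$ be a compact connected Euclidean polyhedron of dimension at most $m$, with its length metric. Every 1-Lipschitz map $Z\to\mathbb R^m$ is a uniform limit of piecewise linear maps that preserve the length of every curve. Such maps have finite fibres.

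The plan is to push $\Phi_t$ into a polyhedron of dimension at most $2N$, with almost no increase in its Lipschitz constant.

**Lemma 6.1.** *Let $v:X\to\mathbb R^M$ be bounded and Lipschitz, with $\|P_sv-v\|_\infty\le Cs$ for all $s>0$. For every $\eta>0$, all sufficiently small $r$, and all $x$, the set $v(B(x,r))$ lies within $\eta r$ of an affine subspace of dimension at most $N$.*

*Proof.* Suppose this fails for balls $B(x_j,r_j)$ with $r_j\to0$. Put $L=\operatorname{Lip}v$ and
$$v_j=\frac{v-v(x_j)}{r_j},\qquad d_j=\frac{d(x_j,\cdot)}{r_j},\qquad \Gamma_{j,t}(e)=\frac1{2t}\int(e\cdot v_j)^2\,d\mu_{tr_j^2,x_j}.$$
By (H4), $\limsup_j\Gamma_{j,t}(e)\le NL^2|e|^2$. After passing to a subsequence, the forms $\Gamma_{j,t}$ converge to a form $\Gamma_t$ for each $t\in\mathbb N$. Along some sequence $t\to\infty$, the forms $\Gamma_t$ converge to a form $\Gamma\ge0$ on $\mathbb R^M$.

Fix $t$ and $\rho$, and let $d_j(z)\le\rho$. Write $\mu=p\,\mathfrak m$ and $\mu'=p'\mathfrak m$ for the heat kernels at time $tr_j^2$ centred at $x_j$ and $z$. The hypothesis on $v$ gives
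$$v_j(z)=\int v_j(p'-p)\,d\mathfrak m+O(tr_j).$$
Factor $p'-p=(\sqrt{p'}-\sqrt p)(\sqrt{p'}+\sqrt p)$. By Cauchy–Schwarz and (H3), as $j\to\infty$,
$$|e\cdot v_j(z)|\le\frac{(1+o(1))d_j(z)}{2\sqrt{2t}}\Big(\|e\cdot v_j\|_{L^2(\mu)}+\|e\cdot v_j\|_{L^2(\mu')}\Big)+o(1).$$
The first norm equals $\sqrt{2t\Gamma_{j,t}(e)}$. By (H1), the second exceeds it by at most $(1+o(1))L|e|\rho$. Therefore
$$|e\cdot v_j(z)|\le d_j(z)\sqrt{\Gamma_t(e)}+\frac{L|e|\rho^2}{2\sqrt{2t}}+o(1).$$
Since $t$ can be taken arbitrarily large along our sequence, we obtain
$$|e\cdot v_j|\le d_j\sqrt{\Gamma(e)}+o(1)\quad\text{as }j\to\infty,\tag{5}$$
uniformly on $\{d_j\le\rho\}$ and for $e$ in bounded sets.

By (5), $v_j(B(x_j,r_j))$ lies within $o(1)$ of $(\ker\Gamma)^\perp$. To reach a contradiction, it remains to show that $k=\operatorname{rank}\Gamma$ is at most $N$.

Choose $\Gamma$-orthonormal vectors $e_1,\dots,e_k$. Applying (5) to all $e=\sum a_ie_i$ with $|a|=1$ gives
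$$\sum_i(e_i\cdot v_j)^2\le d_j^2+o(1)\quad\text{on }\{d_j\le\rho\}.$$
Elsewhere this sum is at most $C'd_j^4/\rho^2$, with $C'$ independent of $j$ and $\rho$. Integrating and using both moment bounds in (H4), we get
$$\sum_i\Gamma_t(e_i)\le N+C''t/\rho^2.$$
Let $\rho\to\infty$ and then $t\to\infty$. This gives $k\le N$. ∎

**Lemma 6.2.** *Let $u\in\mathrm{Lip}_1(X,\mathbb R^M)$, let $Y$ be a closed ball, and let $\varepsilon>0$. There is a $(1+\varepsilon)$-Lipschitz map $w:X\to\mathbb R^M$ with $\|w-u\|_\infty\le\varepsilon$, such that $w(Y)$ lies in finitely many affine subspaces of dimension at most $2N$.*

*Proof.* Put $v=T^{-1}\int_0^TP_tu\,dt$. For small $T$, (H1) and (H4) give $\operatorname{Lip}v\le1+\varepsilon/2$ and $\|v-u\|_\infty\le\varepsilon/2$. The semigroup property gives $\|P_sv-v\|_\infty\le2s\|u\|_\infty/T$. So Lemma 6.1 applies to $v$.

Put $k=\lfloor N\rfloor$, fix $\eta>0$, and set $\kappa=2^{k+1}\eta$. Take the cover $U_1,\dots,U_J$ of $Y$ at a sufficiently small scale $s$. By Lemma 6.1, $v$ maps the $s$-neighbourhood of $U_i$ to within $\eta s$ of an affine subspace $\Pi_i$ of dimension at most $k$.

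Choose affine orthonormal coordinates in which $\Pi_i$ is a coordinate subspace. For $y\in\mathbb R^M$ and $\tau\ge0$, define $G_i(y,\tau)$ by keeping the tangential coordinates of $y$ and replacing each normal coordinate $a$ by $\operatorname{sgn}(a)(|a|-\tau)_+$. This map has the following properties.

- It is piecewise affine in $(y,\tau)$, with finitely many pieces.
- It is 1-Lipschitz in $y$ and $\sqrt M$-Lipschitz in $\tau$.
- $G_i(y,0)=y$, and $|G_i(y,\tau)-y|\le\operatorname{dist}(y,\Pi_i)$.
- $G_i(y,\tau)\in\Pi_i$ if $\tau\ge\operatorname{dist}(y,\Pi_i)$.

Define
$$\tau_i=\kappa\,(s-d(\cdot,U_i))_+,\qquad v_0=v,\qquad v_i=G_i(v_{i-1},\tau_i),\qquad w=v_J.$$
Near each point, all but at most $k+1$ of the $\tau_i$ vanish identically. Since $X$ is geodesic,
$$\operatorname{Lip}w\le\operatorname{Lip}v+(k+1)\sqrt M\,\kappa.$$

Fix $x$, and put $\beta_i=|v_i(x)-v(x)|+\eta s$. If $\tau_i(x)=0$, then $\beta_i=\beta_{i-1}$. Otherwise $\operatorname{dist}(v_{i-1}(x),\Pi_i)\le\beta_{i-1}$, so $\beta_i\le2\beta_{i-1}$. Thus $\beta_i\le\kappa s$ for all $i$, and $\|w-v\|_\infty\le\kappa s$.

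If $x\in U_i$, then $\tau_i(x)=\kappa s$, so $v_i(x)\in\Pi_i$. At most $k$ later steps are active at $x$. Hence $w(x)$ lies in the image of $\Pi_i\times[0,\infty)^l$, for some $l\le k$, under one of finitely many piecewise affine maps. These images lie in finitely many affine subspaces of dimension at most $2k$. Taking first $\eta$ and then $s$ small completes the proof. ∎

### Preservation of length

Fix $o\in X$, numbers $L,\alpha>0$, and a 1-Lipschitz function $b:X\to[0,1]$. Write $\ell$ for length. Let $\mathcal U$ be the set of $h\in\mathrm{Lip}_1(X,\mathbb R^m)$ such that
$$\ell(h\circ\gamma)\ge|b(\gamma(1))-b(\gamma(0))|-\alpha$$
for every continuous $\gamma:[0,1]\to B(o,L)$. We claim that $\mathcal U$ has dense interior.

*Construction.* Fix $f\in\mathrm{Lip}_1(X,\mathbb R^m)$ and a small $\varepsilon>0$. Let $Y$ be the closed ball of radius $L+2$ about $o$. Choose $t$ such that $e^{-Kt}<1+\varepsilon$, $\|P_tf-f\|_\infty<\varepsilon$ and $\|P_tb-b\|_\infty<\varepsilon$.

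By Lemma 5.1 and compactness, there is $\delta>0$ with the following property. Whenever $x\in Y$ and $\|\phi-\Phi_t(x)\|<3\delta$, we have $\phi\ne0$ and
$$\|D\hat f(\phi)\|_{\rm op},\ \|D\hat b(\phi)\|_{\rm op}\le1+\varepsilon,\qquad|\hat f(\phi)-f(x)|,\ |\hat b(\phi)-b(x)|\le2\varepsilon.\tag{6}$$

Choose a finite-rank orthogonal projection $\pi$ with $\|\pi\Phi_t-\Phi_t\|<\delta$ on $Y$. Apply Lemma 6.2 to $\pi\Phi_t$. It gives a $(1+\varepsilon)$-Lipschitz map $w$ with $\|w-\Phi_t\|<2\delta$ on $Y$.

Cover $w(Y)$ by finitely many simplices of dimension at most $2N$ and diameter less than $\delta$, each meeting $w(Y)$. Their union $Z$ is a compact connected polyhedron. By (6), $\hat f$ and $\hat b$ are $(1+\varepsilon)$-Lipschitz for its length metric. The Krat–Akopyan theorem gives a length-preserving map $H:Z\to\mathbb R^m$ with finite fibres and $|H-\hat f/(1+\varepsilon)|\le\varepsilon$. Therefore
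$$|H\circ w-f|\le C\varepsilon\ \text{ on }Y,\qquad C=3+\|f\|_\infty.$$

Let $\chi:X\to[0,1]$ be 1-Lipschitz, equal to 1 on $B(o,L)$ and to 0 outside $B(o,L+1)$. Put
$$\Lambda=1+(C+1)\varepsilon,\qquad h=\Lambda^{-1}\big((1-\chi)f+\chi\,H\circ w\big).$$
The map $h$ is locally 1-Lipschitz, hence 1-Lipschitz. Also $\|h-f\|_\infty=O(\varepsilon)$.

*The map $h$ is interior to $\mathcal U$.* Suppose not. Then there are maps $h_j\to h$ and curves $\gamma_j$ in $B(o,L)$ with
$$\ell(h_j\circ\gamma_j)<a_j-\alpha,\qquad a_j=|b(\gamma_j(1))-b(\gamma_j(0))|\le1.$$
Reparametrise $\gamma_j$ proportionally to $s+\ell(h_j\circ\gamma_j|_{[0,s]})$, so that $h_j\circ\gamma_j$ is 2-Lipschitz. Along a subsequence, $a_j\to a$ and $h_j\circ\gamma_j\to\zeta$ uniformly, with $\ell(\zeta)\le a-\alpha$.

The curves $\sigma_j=w\circ\gamma_j$ in $Z$ satisfy $H\circ\sigma_j\to\Lambda\zeta$ uniformly. They are equicontinuous. Otherwise, their images of some intervals with lengths tending to zero would have a nontrivial continuum as a Hausdorff limit. The map $H$ would be constant on this continuum, although its fibres are finite.

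So a subsequence converges uniformly to a curve $\sigma$ with $H\circ\sigma=\Lambda\zeta$. Then $\ell(\sigma)=\Lambda\ell(\zeta)$, and (6) gives
$$a-4\varepsilon\le|\hat b(\sigma(1))-\hat b(\sigma(0))|\le(1+\varepsilon)\Lambda(a-\alpha).$$
It follows that $\alpha\le4\varepsilon+(1+\varepsilon)\Lambda-1$, which is false for small $\varepsilon$. This proves the claim.

Now intersect the sets $\mathcal U$ over $L\in\mathbb N$, rational $\alpha>0$, and $b=(1-d(\cdot,y))_+$ with $y$ in a countable dense subset of $X$. A typical $f$ therefore satisfies
$$\ell(f\circ\gamma)\ge\min\{1,d(\gamma(0),\gamma(1))\}$$
for every curve $\gamma$. Applying this to the pieces of fine subdivisions gives $\ell(f\circ\gamma)=\ell(\gamma)$.

### Injectivity

For disjoint closed balls $A,B$, the condition $f(A)\cap f(B)=\emptyset$ is open. The set $f(B)-f(A)$ can be covered by $O(r^{-2N})$ balls of radius $2r$. Since $m>2N$, it is Lebesgue null. The perturbations $f+\chi z$ of §4 thus show that the condition is dense. Countably many pairs of balls suffice, so a typical $f$ is injective.

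### Preservation of measure

Let $f$ be injective and length-preserving. Let $E$ be any $n$-rectifiable set, with a chart $\psi:F\to E$, and fix a nonzero $v\in\mathbb Q^n$.

On each line parallel to $v$ that meets $F$, extend $\psi$ to a Lipschitz curve by filling the gaps with geodesics. This curve and its image under $f$ have the same speed a.e. By Fubini's theorem, $|df(x)v|=\|v\|_x$ for a.e. $x$. Hence $J_Ef=1$ a.e., and the area formula gives $\mathcal H^n(f(E))=\mathcal H^n(E)$. ∎

## 7. Proof of Theorem D

**Lemma 7.1.** *Let $X$ be a closed subset of a finite-dimensional normed space $V$. At a.e. $x\in E$ for which*
$$\operatorname{dist}(y,X)=o(\|y-x\|)\quad\text{as }y\to x\text{ in }V,\tag{7}$$
*the set $\mathcal Q_x$ consists of the restrictions of the forms in $\mathcal Q(V)$ to the tangent plane of $E$.*

*Proof.* A countable dense set of linear contractions shows that all these restrictions belong to $\mathcal Q_x$.

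Conversely, let $u=u_j$ and extend it to a Lipschitz map on $V$. Let $T:\mathbb R^n\to V$ be the derivative of the chart at $x$. Take a locally uniform limit $U$ of $(u(x+r\,\cdot)-u(x))/r$ along a sequence $r\to0$. By (7), $U$ is 1-Lipschitz. If $x$ corresponds to a density point of the chart domain at which the derivatives exist, then $U\circ T=du(x)$.

Mollify $U$ to get a smooth 1-Lipschitz map $U_1$ with $U_1-U$ bounded. The average $A_R$ of $DU_1(Tv)$ over $v\in[-R,R]^n$ is a linear contraction. The fundamental theorem of calculus gives $A_RT=du(x)+O(1/R)$. Any limit point $A$ is thus a linear contraction on $V$ with $AT=du(x)$. ∎

### Part 1

If $\dim V=n$, then (7) holds at every density point of $E$. So Lemma 7.1 gives the first assertion.

For the second, let $\varphi$ equal $\psi_i^{-1}$ on $E_i$. By the theorems of Lusin and Egorov, choose a compact $\tilde E$, contained in finitely many charts and with $\mathcal H^n(E\setminus\tilde E)<\varepsilon$, on which $\|\cdot\|_x$ is continuous and
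$$d(x,y)/\|\varphi(x)-\varphi(y)\|_x\to1\quad\text{uniformly as }d(x,y)\to0.$$

Let $A$ be a rational $n\times n$ matrix with $|Av|<\|v\|_x$ for all $v\ne0$. Then $A\varphi$ is 1-Lipschitz on a neighbourhood of $x$ in $\tilde E$. Compose each of its coordinates with a zigzag of slopes $\pm1$ and amplitude $\eta$. Multiply the result by a fixed Lipschitz cutoff that is supported in this neighbourhood and equals 1 near $x$.

The resulting map is $(1+O(\eta))$-Lipschitz on $\tilde E$, and its form is $A^{\mathsf T}A$ a.e. near $x$. Let $\eta\to0$. Countably many matrices and cutoffs suffice for all $x$, so $\mathcal Q_x=\mathcal Q(\mathbb R^n,\|\cdot\|_x)$ a.e.

### Part 2

Say that a norm has property (D) if every quadratic form $q\le\|\cdot\|^2$, of any signature, lies below an element of $\mathcal Q(V)$.

*The extension property is equivalent to (D).* The extension property says that each form $0\le q\le\|\cdot\|^2$ on a subspace $U$ is dominated on $U$ by an element of $\mathcal Q(V)$. This is because $|Av|\le|Bv|$ on $U$ exactly when $A=TB|_U$ for a Euclidean contraction $T$.

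Assume (D), and let $\pi$ be a projection onto $U$. For each $\eta\in(0,1)$ and large $C$,
$$(1-\eta)q(\pi v)-C|v-\pi v|^2\le\|v\|^2.$$
Apply (D) and let $\eta\to0$ to obtain the extension property.

For the converse we use induction on the dimension, noting that the extension property passes to subspaces. Suppose $q\le\|\cdot\|^2$ lies below no element of $\mathcal Q(V)$. Separation gives a matrix $P\ge0$ with
$$\operatorname{tr}(Pq)>\max_{p\in\mathcal Q(V)}\operatorname{tr}(Pp).$$
After perturbing $P$ and changing coordinates, we may assume $P=I$. Since $q\notin\mathcal Q(V)$, some unit vector $\xi$ has $q(\xi)<0$. By induction and the extension property, some $p\in\mathcal Q(V)$ dominates $q$ on $\xi^\perp$. Then $\operatorname{tr}p>\operatorname{tr}q$, a contradiction.

*Necessity.* Suppose $\lambda(V)>0$. Then for some $c>0$, every maximal $p\in\mathcal Q(V)$ satisfies $p\ge2cI$.

Given a form $q\le\|\cdot\|^2$, take the least $s\ge0$ such that $q\le p+sI$ for some $p\in\mathcal Q(V)$. We may take $p$ maximal. For small $\eta>0$, the form $p'=(1-\eta)p+\eta q$ lies in $\mathcal Q(V)$, and $q\le p'+(1-\eta)sI$. Hence $s=0$, so $V$ has (D).

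By the Hahn–Banach theorem, $\|\cdot\|^2$ is the supremum of the maximal forms. Therefore
$$\|\cdot\|_0^2:=\|\cdot\|^2-cI=\sup_{p\text{ maximal}}(p-cI)$$
is the square of a norm. This norm has (D): if $q\le\|\cdot\|_0^2$, then $q+cI$ lies below a maximal $p$, so $q\le p-cI$.

*Sufficiency.* Suppose $\|\cdot\|^2=q_0+\|\cdot\|_0^2$, where $\|\cdot\|_0$ has (D). Let $p$ be maximal. Then $p-q_0\le p'$ for some form $0\le p'\le\|\cdot\|_0^2$. By maximality, $p=q_0+p'\ge q_0$. So $\lambda(V)>0$.

*Dimension two.* Every norm on a plane has the extension property, by the Hahn–Banach theorem. The criterion therefore reduces to convexity of $\|\cdot\|^2-c|\cdot|^2$ for some $c>0$.

*Dimension $n\ge3$.* For small $\eta\ne0$, the formula
$$\|v\|^2=|v|^2+\eta\,v_1^3v_n/|v|^2$$
defines a smooth norm that is Euclidean on $\{v_n=0\}$. If $\lambda(V)>0$, then $V$ has (D), and hence the extension property. So some form $p\le\|\cdot\|^2$ equals $\|\cdot\|^2$ on this hyperplane. Their normal derivatives agree there. This makes $v_1^3/|v|^2$ linear on the hyperplane, which is false for $n\ge3$.

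### Part 3

On $V=\mathbb R\times\mathbb R^{n-1}\times\mathbb R$ put
$$\theta(s,y,z)=\sqrt{s_+^2+(|y|-z)_+^2},\qquad\|v\|=\max\{\theta(v),\theta(-v)\}.$$
The function $\theta$ is sublinear, and $\|\cdot\|$ is a norm that is Euclidean on $T=\{z=0\}$. The form $s^2$ belongs to $\mathcal Q(V)$.

Let $e=(1,0,0)$, and suppose $q\in\mathcal Q(V)$ has $q(e)=1$. Near $e$, the function $\|\cdot\|^2=\theta^2$ is $C^1$, and $\|\cdot\|^2-q$ has a minimum at $e$. Hence the bilinear form of $q$ satisfies $q(e,\cdot)=s$. By Cauchy–Schwarz, $q\ge s^2$. On the open set $\{|y|<z<s/2\}$ the norm equals $s$. So $q=s^2$ on that set, and therefore everywhere.

Thus the degenerate form $s^2$ is maximal among the restrictions of $\mathcal Q(V)$ to $T$.

Let $Q$ be a unit $n$-cube in $T$. For each $l$, choose a finite $4^{-l}$-net in the $2^{-l}$-neighbourhood of $Q$ in $V$. At every net point place a small closed $n$-cube parallel to $T$, with total measure less than $\varepsilon$. Let $X$ be the union of $Q$ and these cubes.

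The space $X$ is compact, and (7) holds at every point of $Q$. By Lemma 7.1, $\lambda=0$ a.e. on $Q$. Hence $\Delta(X,X)<\varepsilon$. Every subset of full measure is dense in $X$, so deleting a null set does not change this conclusion. ∎
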